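\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}

\title{Non-amenable smooth foliations with weak containment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth foliations of closed manifolds that are not amenable although their full and reduced $C^*$-algebras coincide. One has codimension two, cyclic holonomy groups and a non-injective von Neumann algebra; others have codimension one and exist on every closed orientable three-manifold.
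\end{abstract}

\maketitle

\section{Amenability and weak containment for foliations}

Hulanicki's theorem \cite{Hul} says that a discrete group is amenable exactly when its full and reduced $C^*$-algebras agree. A foliated manifold also has a full and a reduced $C^*$-algebra, built by Connes \cite{Con} from its holonomy groupoid. The two agree if this groupoid is amenable \cite{Ren}, and one would like to know whether their equality, called \emph{weak containment}, detects amenability.

For abstract groupoids it does not. Willett \cite{Wil} found a counterexample among the bundles of groups of Higson, Lafforgue and Skandalis \cite{HLS}, and Alekseev and Finn-Sell \cite{AFS} found a principal one. Positive results under exactness assumptions are due to Matsumura \cite{Mat} and Kranz \cite{Kra}. Both counterexamples have totally disconnected unit space, and both rely on the freedom to place arbitrary finite quotients of a free group along a convergent sequence. Smooth holonomy is much more constrained, and we know of no earlier example coming from a foliation.

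In this note we show that Hulanicki's theorem fails for $C^\infty$ foliations of closed manifolds, in two different ways. Theorem \ref{thm:two} gives a foliation of codimension two with weak containment whose holonomy groups are all cyclic and whose von Neumann algebra is not injective. Amenability thus fails even for Lebesgue measure, on a set of leaves without holonomy. Theorem \ref{thm:one} gives a non-amenable foliation of codimension one with weak containment on every closed orientable three-manifold. A variation yields a foliation of a closed three-manifold for which the Baum--Connes conjecture fails (Theorem \ref{thm:bc}). The holonomy groupoids of our examples are not Hausdorff and the foliations are not minimal; we make no claim about those two cases.

Background on foliations and their operator algebras can be found in \cite{CC}, and on amenable groupoids in \cite{ADR}. The survey \cite{AD} describes the history of the weak containment problem.

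\subsection{Preliminaries}
We work with second countable \'etale groupoids $G$, not necessarily Hausdorff, whose unit space $X$ is locally compact and Hausdorff. Let $\cC(G)$ be the span of the spaces $C_c(B)$, where $B$ runs over the open bisections. Its enveloping $C^*$-algebra is $C^*(G)$. Its completion in the norm $\|f\|_r=\sup_{x\in X}\|\lambda_x(f)\|$ is $C^*_r(G)$, where $\lambda_x$ is the regular representation on $\ell^2(G_x)$. On each $C_c(B)$ both norms equal the supremum norm. The isotropy group at $x$ is written $G_x^x$.

\begin{Def}
A groupoid has \emph{weak containment} if the quotient map from its full to its reduced $C^*$-algebra is injective. A foliation is \emph{amenable}, or has \emph{weak containment}, if its holonomy groupoid does.
\end{Def}

Let $X$ be a complete transversal of a foliation, and let $G$ be the groupoid of germs of holonomy transformations of $X$. Then $G$ is equivalent to the holonomy groupoid. The equivalence induces Morita equivalences of the full and of the reduced algebras, compatible with the quotient maps \cite{HS,MW,Tu}. We may therefore do all computations in $G$. The groups $G_x^x$ are the holonomy groups of the leaves. If the foliation is amenable, then these groups are amenable and the von Neumann algebra of the foliation, taken with respect to the Lebesgue measure class, is injective.

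Throughout, $\Gamma$ is the free group on a two-element set $S$, and $\Sigma_g$ is the closed orientable surface of genus $g$. Suppose that $\Gamma$ acts on a closed manifold $X$ by diffeomorphisms isotopic to the identity. Suspending the action along a surjection $\pi_1(\Sigma_2)\to\Gamma$ gives a foliation of $\Sigma_2\times X$, for which $G$ is the groupoid of germs of the action. In this case $\cC(G)$ consists of the finite sums $\sum f_gu_g$ with $f_g\in C(X)$, where $u_g$ is the characteristic function of the set of germs of $g$.

The following lemma, an instance of the Mackey machine, takes care of the proper leaves. We call an orbit \emph{discrete} if it is a discrete subspace of $X$. This holds as soon as one of its points is isolated in it.

\begin{Lemma}\label{lem:mackey}
Let $U\subset X$ be open and invariant. Suppose that every orbit in $U$ is discrete and contains a point $x$ such that
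\begin{equation}\label{eq:star}
\bigl\|f|_{G_x^x}\bigr\|_{C^*(G_x^x)}\leqslant\|f\|_r\qquad\text{for all }f\in\cC(G).
\end{equation}
Then every irreducible representation of $C^*(G)$ either vanishes on $C_0(U)$ or factors through $C^*_r(G)$. Moreover, \eqref{eq:star} holds whenever $G_x^x$ is amenable.
\end{Lemma}

\begin{proof}
Let $\sigma$ be an irreducible representation on $\cH$, and let $P$ be the spectral measure of its restriction to $C_0(X)$. If $V$ is open and invariant, then $P(V)\cH=\overline{\sigma(C_0(V))\cH}$ is an invariant subspace, so $P(V)$ is $0$ or $1$. Assume that $P(U)=1$.

Let $V_1,V_2,\dots$ be the saturations of the members of a countable base of $U$. For each $i$, one of the sets $V_i$ and $U\setminus V_i$ carries $P$. The intersection $\Omega$ of these sets carries $P$, and all its points have the same orbit closure in $U$. A discrete orbit is open in its closure, so $\Omega$ lies in a single orbit. This orbit is countable, so $P$ has an atom on it. Let $\gamma$ be an arrow from $x$ to $x'$, let $B\ni\gamma$ be an open bisection, and let $f\in C_c(B)$ satisfy $f(\gamma)=1$. Then $\sigma(f)$ maps $P(\{x\})\cH$ isometrically onto $P(\{x'\})\cH$. Hence $p=P(\{x\})$ is non-zero for a point $x$ satisfying \eqref{eq:star}.

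If $f\in C_c(B)$ vanishes on $G_x^x$, then $p\sigma(f)p=0$. Indeed, $p\sigma(f)p=p\sigma(k*f*k)p$ for every $k\in C_c(X)$ with $0\leqslant k\leqslant 1$ and $k(x)=1$, and $\|k*f*k\|_\infty\to0$ as the support of $k$ shrinks to $x$. It follows that for $\gamma\in G_x^x$ the unitary $v_\gamma=p\sigma(f)p$ on $p\cH$ does not depend on the choice of $B\ni\gamma$ and of $f\in C_c(B)$ with $f(\gamma)=1$. Thus $v$ is a unitary representation of $G_x^x$, and $p\sigma(f)p=v(f|_{G_x^x})$ for all $f\in\cC(G)$. By \eqref{eq:star}, the state defined by a unit vector in $p\cH$ is bounded for $\|\cdot\|_r$. This vector is cyclic, so $\sigma$ factors through $C^*_r(G)$.

If $G_x^x$ is amenable, then the left side of \eqref{eq:star} is the norm of the compression of $\lambda_x(f)$ to $\ell^2(G_x^x)$.
\end{proof}

The leaves that are not proper will be handled by the method of \cite{Wil,AFS}. There, a non-amenable part of the groupoid is surrounded by finite orbits which see all of its representations. The input is \emph{property FD} of the free group, proved by Lubotzky and Shalom \cite[Theorem 2.2]{LS}: the sum of the representations $\ell^2(Q)$, taken over all finite quotients $Q$ of $\Gamma$, is a faithful representation of $C^*(\Gamma)$.

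We need it in the following form, which is close to \cite[Section 2]{AFS}. Let $Y$ be a finite $\Gamma$-set and let $b\in C(Y)\rtimes_{\rm alg}\Gamma$. We write $\|b\|_{\max}$ for the norm of $b$ in the full crossed product. For a $\Gamma$-set $W$ with an equivariant map to $Y$, we write $\|b\|_W$ for the norm of $b$ on $\ell^2(W)$.

\begin{Lemma}\label{lem:fd}
We have $\|b\|_{\max}=\sup_Q\|b\|_{Y\times Q}$, where $Q$ runs over the finite quotients of $\Gamma$.
\end{Lemma}

\begin{proof}
Let $(\pi,u)$ be a covariant representation on $\cH$. The isometry $\xi\mapsto\sum_y\delta_y\otimes\pi(1_y)\xi$ embeds it in $\ell^2(Y)\otimes\cH$, where $C(Y)$ acts on the first factor and $\Gamma$ acts diagonally. So $\|b\|_{\max}$ is the norm of the image of $b$ in $\mathbb B(\ell^2(Y))\otimes C^*(\Gamma)$, and property FD applies.
\end{proof}

\section{Examples in codimension two}

We will permute small discs by nested slow rotations, as Clark and Hurder \cite{CH} do to embed solenoids in foliations. Such rotations produce only iterated cyclic covers, whereas Lemma \ref{lem:fd} asks for all finite quotients. Our first task is to show that iterated cyclic covers of very large degree are enough.

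Let $Z$ be a $\Gamma$-set. An \emph{edge} is a pair $(z,s)\in Z\times S$. Let $A$ be $\Z$ or $\Z/L$, and let $n\colon Z\times S\to\{0,1\}$ be a function. We write $Z\times_nA$ for the set $Z\times A$ with the action
\[
s(z,j)=(sz,\,j+n(z,s)),\qquad s\in S.
\]
This does define an action, because $\Gamma$ is free. The function $n$ extends to a cocycle $Z\times\Gamma\to\Z$, and then $g(z,j)=(gz,j+n(z,g))$ for all $g\in\Gamma$.

\begin{Def}
Let $Q$ be a finite quotient of $\Gamma$. A \emph{$Q$-colouring} in $Z$ is a map $c\colon E\to Q$ defined on a finite non-empty set $E\subset Z$. An edge $(z,s)$ with $z\in E$ is \emph{leaving} if $sz\notin E$. It is \emph{miscoloured} if $sz\in E$ and $c(sz)\neq sc(z)$. We denote the numbers of leaving and of miscoloured edges, divided by $|E|$, by $\ell(c)$ and $m(c)$.
\end{Def}

\begin{Lemma}\label{lem:greedy}
For every $Q$-colouring $c\colon E\to Q$ in $Z$ there is a finitely supported $n\colon Z\times S\to\{0,1\}$ such that the following holds for every positive multiple $L$ of $|Q|$.
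\begin{enumerate}
\item There is a $Q$-colouring $c'$ in $Z\times_n\Z$ with $m(c')\leqslant(1-|Q|^{-1})m(c)$ and $\ell(c')\leqslant\ell(c)+2/L$.
\item If $E=Z$, there is a $Q$-colouring $c'$ of all of $Z\times_n\Z/L$ with $m(c')\leqslant(1-|Q|^{-1})m(c)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For an edge with both ends in $E$ put $\kappa(z,s)=c(sz)^{-1}sc(z)\in Q$. The edge is miscoloured exactly when $\kappa\neq1$. Let $q$ be a most frequent value of $\kappa$ among the miscoloured edges, and let $n$ be the characteristic function of the set of miscoloured edges with $\kappa=q$. If there are no miscoloured edges, take $q=1$ and $n=0$. Define
\[
c'(z,j)=c(z)q^j,
\]
on $E\times\{0,\dots,L-1\}$ in the first case and on $Z\times\Z/L$ in the second. The function $\kappa'$ attached to $c'$ is
\[
\kappa'((z,j),s)=q^{-j-n(z,s)}\,\kappa(z,s)\,q^j .
\]
It equals $1$ if $\kappa(z,s)=1$, and also if $\kappa(z,s)=q$. This gives the bound on $m(c')$. In the first case, a leaving edge either lies over a leaving edge or has $j=L-1$, and this gives the bound on $\ell(c')$.
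\end{proof}

\begin{Lemma}\label{lem:intertwine}
Let $Y$ be a finite $\Gamma$-set and let $p_i\colon W_i\to Y$ be equivariant maps. Let $c_i\colon E_i\to Q$ be colourings in $W_i$ such that $E_i$ meets every fibre of $p_i$ in the same number $d_i$ of points. If $\ell(c_i)+m(c_i)\to0$, then
\[
\|b\|_{Y\times Q}\leqslant\liminf_i\|b\|_{W_i}\qquad\text{for all }b\in C(Y)\rtimes_{\rm alg}\Gamma .
\]
\end{Lemma}

\begin{proof}
We drop the index $i$. Define $V\colon\ell^2(Y\times Q)\to\ell^2(W)\otimes\ell^2(Q)$ by
\[
(V\xi)(w,q)=d^{-1/2}\,1_E(w)\,\xi(p(w),c(w)q),
\]
and let the crossed product act on the first factor of the target. Then $V$ is an isometry that intertwines the actions of $C(Y)$. For $s\in S$ we have
\begin{align*}
(u_sV\xi)(sw,q)&=d^{-1/2}\,1_E(w)\,\xi(p(w),c(w)q),\\
(Vu_s\xi)(sw,q)&=d^{-1/2}\,1_E(sw)\,\xi(p(w),s^{-1}c(sw)q).
\end{align*}
These agree unless $(w,s)$ is leaving, is miscoloured, or enters $E$ from outside. As many $s$-edges enter $E$ as leave it, so there are at most $(2\ell(c)+m(c))\,d\,|Y|$ exceptional points $w$. Each contributes at most $4\|\xi\|^2/d$ to $\|(u_sV-Vu_s)\xi\|^2$. Hence
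\[
\|u_sV-Vu_s\|^2\leqslant4\,(2\ell(c)+m(c))\,|Y|\longrightarrow0 .
\]
It follows that $\|(b\otimes1)V-Vb\|\to0$ for every $b$.
\end{proof}

We now build a tower of finite $\Gamma$-sets $Z_{k+1}=Z_k\times_{n_k}\Z/L_k$, starting from a point $Z_0$. List the finite quotients of $\Gamma$ as $Q_1,Q_2,\dots$, with each one occurring infinitely often. The tower is built in rounds, and round $i$ has two parts.
\begin{enumerate}
\item[(a)] Give the current set the constant $Q_i$-colouring. Apply Lemma \ref{lem:greedy}(2) repeatedly until the colouring satisfies $m\leqslant1/i$.
\item[(b)] Let $Z^*$ be the set reached in (a). For each edge $e$ of $Z^*$ in turn, make one extension in which $n$ is the characteristic function of the set of edges lying over $e$.
\end{enumerate}
The only requirement on $L_k$ during round $i$ is that it be a multiple of $|Q_i|$ and at least $2$. In particular, \emph{$L_k$ may be taken as large as we wish once $n_k$ is known}.

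\begin{Lemma}\label{lem:girth}
An element $g\neq1$ of $\Gamma$ has no fixed point in $Z_k$ when $k$ is large.
\end{Lemma}

\begin{proof}
Let $l$ be the least length of a non-trivial element having a fixed point in $Z^*$. The reduced word of such an element, of length $l$, traces a simple cycle in the Schreier graph of $Z^*$. It therefore crosses some edge $e$ exactly once. In the extension attached to $e$, every lift of this cycle changes the last coordinate by $\pm1$, so no lift is closed. Thus part (b) increases $l$, and no extension can decrease it.
\end{proof}

Next we realise the tower smoothly. Let $\D$ be the closed unit disc in $\C\subset S^2$, and let $0<\eps<1$. Fix a complete metric on $\operatorname{Diff}^\infty(S^2)$ that induces the $C^\infty$ topology. We construct by induction:
\begin{itemize}
\item a $\Gamma$-set $Y_k=Z_k\times I_k$, where $I_k$ is a finite set with trivial action;
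\item similarities $\theta_y\colon\D\to\D$ for $y\in Y_k$, whose images $D_y$ are pairwise disjoint and have radii that are constant along $\Gamma$-orbits;
\item an action $\alpha_k$ of $\Gamma$ on $S^2$ by diffeomorphisms supported in $\inte\D$, such that $\alpha_k(g)\theta_y=\theta_{gy}$ for all $g\in\Gamma$ and $y\in Y_k$.
\end{itemize}
We start with a point $Y_0$, the identity map of $\D$ and the trivial action.

Suppose that stage $k$ has been constructed, and regard $n_k$ as a function on $Y_k\times S$. Choose $r_k<r_k'<1$ with $r_k^2>1-\eps2^{-k-1}$. In polar coordinates $(r,\phi)$ on $\D$, take a smooth vector field
\[
\beta(r)\,\partial_\phi+\rho(r)\,\partial_r ,
\]
where $\beta=1$ on $[0,r_k]$, $\beta=0$ on $[r_k',1]$, and $\rho$ is positive on $(r_k,r_k')$ and zero elsewhere. Let $h_k$ be its flow at time $2\pi/L_k$. On $\{r\leqslant r_k\}$ the map $h_k$ is the rotation $R_k$ of order $L_k$, and on $\{r\geqslant r_k'\}$ it is the identity. In between it strictly increases $r$. In particular all its orbits are discrete.

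For $s\in S$, let $\alpha_{k+1}(s)$ be $\theta_{sy}h_k^{n_k(y,s)}\theta_y^{-1}$ on each $D_y$ with $y\in Y_k$, and let it be $\alpha_k(s)$ elsewhere. Then
\begin{equation}\label{eq:local}
\alpha_{k+1}(g)\,\theta_y=\theta_{gy}\,h_k^{\,n_k(y,g)}\qquad(g\in\Gamma,\ y\in Y_k).
\end{equation}
As $L_k\to\infty$, the diffeomorphisms $\alpha_{k+1}(s)$ converge to $\alpha_k(s)$. We choose $L_k$ so large that they are at distance at most $\eps2^{-k-1}$.

Now apply Vitali's covering theorem in the open sector $\{0<r<r_k,\ 0<\phi<2\pi/L_k\}$. It gives finitely many disjoint closed discs $\vartheta_i(\D)$, $i\in J_k$, of radius at most $1/2$, whose images under the powers of $R_k$ cover a proportion at least $1-\eps2^{-k-1}$ of $\D$. Here the $\vartheta_i$ are similarities. Put
\[
Y_{k+1}=(Y_k\times_{n_k}\Z/L_k)\times J_k,\qquad\theta_{(y,j,i)}=\theta_yR_k^{\,j}\vartheta_i .
\]
By \eqref{eq:local}, these data satisfy the inductive hypotheses.

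The sequences $\alpha_k(s)$ converge in $\operatorname{Diff}^\infty(S^2)$. Their limits define a smooth action $\alpha$ of $\Gamma$ whose generators are within $\eps$ of the identity. Let $G$ be its groupoid of germs, and put
\[
K_k=\bigcup_{y\in Y_k}D_y,\qquad K=\bigcap_kK_k .
\]
Note that $K_{k+1}\subset\inte K_k$.

\begin{Lemma}\label{lem:structure}\quad
\begin{enumerate}
\item The set $K$ is invariant and equivariantly homeomorphic to $\varprojlim Y_k$. It has area at least $(1-\eps)\pi$. The action on $K$ is free and preserves area.
\item If $x=\theta_y(w)$ lies in $\inte K_k\setminus\inte K_{k+1}$, where $y\in Y_k$, then the germ of $\alpha(g)$ at $x$ is that of $\theta_{gy}h_k^{n_k(y,g)}\theta_y^{-1}$.
\item Every orbit outside $K$ is discrete and has cyclic isotropy groups in $G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $y\in Y_k$ and $j\geqslant k$ we have $\alpha_j(g)D_y=D_{gy}$, so the same holds for $\alpha$. The radii of these discs are at most $2^{-k}$. This identifies $K$ with $\varprojlim Y_k$, and the action on $K$ is free by Lemma \ref{lem:girth}. The proportion of $D_y$ occupied by $K$ is the same for all $y\in Y_k$, and for $k=0$ it is at least $\prod_j(1-\eps2^{-j-1})\geqslant1-\eps$. Since $D_y$ and $D_{gy}$ have equal radii, the area on $K$ is invariant. This proves (1).

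The diffeomorphisms $\alpha(s)$ and $\alpha_{k+1}(s)$ differ only on a compact subset of the invariant set $\inte K_{k+1}$. So (2) follows from \eqref{eq:local}.

Outside $\inte K_0$ all germs are trivial. Every other point of $S^2\setminus K$ is of the form considered in (2). Its orbit meets the open set $\inte D_y$ in a subset of the discrete set $\theta_y(h_k^{\Z}w)$. Its isotropy group consists of germs of powers of $\theta_yh_k\theta_y^{-1}$. This proves (3).
\end{proof}

Since the action on $K$ is free, restriction to $K$ is a $*$-homomorphism from $\cC(G)$ onto $C(K)\rtimes_{\rm alg}\Gamma$. The main point is that it is continuous from the \emph{reduced} norm to the \emph{full} norm.

\begin{Prop}\label{prop:K}
For every $f\in\cC(G)$, the norm of $f|_K$ in the full crossed product $C(K)\rtimes\Gamma$ is at most $\|f\|_r$.
\end{Prop}

\begin{proof}
Choose $w_j\in\D$ with $r_j'<|w_j|<1$, and let $O_j=\{\theta_y(w_j):y\in Y_j\}$. By Lemma \ref{lem:structure}(2), $O_j$ is an invariant set isomorphic to $Y_j$, and its points have trivial isotropy in $G$. So the natural representation of $\cC(G)$ on $\ell^2(O_j)$ is a sum of regular representations, and $f$ has norm at most $\|f\|_r$ there.

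Write $f=\sum f_gu_g$ as a finite sum and let $\delta>0$. Choose $k$ so large that
\[
\sum_g\ \max_{y\in Y_k}\ \max_{x\in D_y}|f_g(x)-f_g(\theta_y(0))|\leqslant\delta .
\]
Let $b=\sum b_gu_g\in C(Y_k)\rtimes_{\rm alg}\Gamma$, where $b_g(y)=f_g(\theta_y(0))$. Both $K$ and the sets $O_j$ with $j\geqslant k$ lie in $K_k$. Therefore
\[
\bigl\|f|_K\bigr\|\leqslant\|b\|_{\max}+\delta\qquad\text{and}\qquad\|b\|_{Y_j}\leqslant\|f\|_r+\delta\quad(j\geqslant k).
\]
Let $Q$ be a finite quotient of $\Gamma$. Part (a) of the rounds with $Q_i=Q$ gives $Q$-colourings of all of $Z_j$, along a sequence $j\to\infty$, with $m\to0$. Pull them back to $Y_j$. The fibres of $Y_j\to Y_k$ have constant size, so Lemma \ref{lem:intertwine} gives $\|b\|_{Y_k\times Q}\leqslant\|f\|_r+\delta$. By Lemma \ref{lem:fd} the same bound holds for $\|b\|_{\max}$. Hence $\|f|_K\|\leqslant\|f\|_r+2\delta$.
\end{proof}

\begin{Thm}\label{thm:two}
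The closed manifold $\Sigma_2\times S^2$ carries a $C^\infty$ foliation of codimension two with the following properties.
\begin{enumerate}
\item Its full and reduced $C^*$-algebras coincide.
\item All its holonomy groups are cyclic.
\item Its von Neumann algebra is not injective and its $C^*$-algebra is not exact. In particular, it is not amenable.
\end{enumerate}
\end{Thm}

\begin{proof}
Take the suspension of $\alpha$. Property (2) is contained in Lemma \ref{lem:structure}.

Let $\sigma$ be an irreducible representation of $C^*(G)$. Lemma \ref{lem:mackey} applies to $U=S^2\setminus K$, by Lemma \ref{lem:structure}(3). So either $\sigma$ factors through $C^*_r(G)$, or it vanishes on $C_0(U)$. In the second case $\sigma$ comes from a covariant representation of $(C(K),\Gamma)$, and it factors through $C^*_r(G)$ by Proposition \ref{prop:K}. This proves (1).

The von Neumann algebra of the foliation is stably isomorphic to that of $G$ with Lebesgue measure. Since $K$ is invariant and has positive area, the latter has $L^\infty(K)\rtimes\Gamma$ as a direct summand. The action on $K$ preserves a finite measure and $\Gamma$ is not amenable, so this summand is not injective. The invariant measure also shows that the quotient $C(K)\rtimes\Gamma$ of $C^*(G)$ contains $C^*(\Gamma)$. This algebra is not exact, and exactness passes to quotients and subalgebras \cite{BO}. This proves (3).
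\end{proof}

\begin{Rem}\label{rem:essential}
The leaves with holonomy play no role in the equality of the two norms: the representations $\lambda_x$ with $G_x^x$ trivial already form a faithful family for $C^*(G)$.

Indeed, by Lemma \ref{lem:structure}, a point with non-trivial isotropy has the form $x=\theta_y(w)$ with $y\in Y_k$ and $|w|\in\{0,r_k,r_k'\}$. Take $w_i\to w$, with $w_i\neq0$ if $w=0$, and with $r_k<|w_i|<r_k'$ otherwise. For large $i$ the points $x_i=\theta_y(w_i)$ have trivial isotropy. A given $g\in\Gamma$ has trivial germ at $x$ if and only if it has trivial germ at $x_i$ for all large $i$, and otherwise it moves $x_i$ for all large $i$. So the vector states of $\lambda_{x_i}$ at the unit arrows converge to that of $\lambda_x$. The unit arrow is a cyclic vector for $\lambda_x$, and the claim follows.
\end{Rem}

\section{Examples in codimension one}

On the line there are no rotations, so we use the infinite cyclic extensions of Lemma \ref{lem:greedy}(1). They are realised by the familiar nested actions of iterated wreath products on an interval; see for instance \cite{Nav}.

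\begin{Prop}\label{prop:line}
There is an action of $\Gamma$ on $\R$ by $C^\infty$ diffeomorphisms supported in $[0,1]$ with the following properties.
\begin{enumerate}
\item All orbits are discrete, and the group of germs fixing any point $x\neq0$ is cyclic.
\item There are countable invariant sets $O_i\subset(0,2^{1-i})$, consisting of points with trivial isotropy in the groupoid of germs, such that
\[
\|b\|_{C^*(\Gamma)}=\limsup_i\|b\|_{O_i}\qquad\text{for all }b\in\C[\Gamma].
\]
\item Every $g\neq1$ has non-trivial germ at $0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix $i$. We first build an action supported in the interior of $T_i=[2^{-i},2^{1-i}]$, in finitely many steps. At each step we have a countable $\Gamma$-set $Z$ with a $Q_i$-colouring $c$, an action $\alpha$, and smooth increasing embeddings $\theta_z\colon[0,1]\to T_i$ for $z\in Z$. The embeddings have pairwise disjoint images $D_z$ and satisfy $\alpha(g)\theta_z=\theta_{gz}$. We start with a point and the trivial action.

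Let $n$ be given by Lemma \ref{lem:greedy}. Let $h$ be a diffeomorphism of $[0,1]$ that is supported in $[\frac14,\frac34]$ and satisfies $h(t)>t$ on $(\frac14,\frac34)$. Let $\alpha'(s)$ be $\theta_{sz}h^{n(z,s)}\theta_z^{-1}$ on each $D_z$, and let it be $\alpha(s)$ elsewhere. As $n$ is finitely supported, $\alpha'(s)$ is a diffeomorphism. We can make it as $C^\infty$-close to $\alpha(s)$ as we wish by taking $h$ close to the identity. Choose an increasing affine embedding $\vartheta\colon[0,1]\to(\frac12,h(\frac12))$ and put
\[
Z'=Z\times_n\Z,\qquad\theta_{(z,j)}=\theta_zh^j\vartheta .
\]
These embeddings have disjoint images and are permuted by $\alpha'$ according to the action on $Z'$. Lemma \ref{lem:greedy}(1) provides the new colouring.

This step preserves the property that all orbits are discrete and all isotropy groups of germs are cyclic. Indeed, the open set $\bigcup_z\inte D_z$ is invariant, and outside it neither the orbits nor the germs change. On $\inte D_z$ we have $\alpha'(g)=\theta_{gz}h^{n(z,g)}\theta_z^{-1}$, and the argument of Lemma \ref{lem:structure}(3) applies.

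We take $L$ large and $h$ close to the identity at each step. After finitely many steps we reach $\ell(c)+m(c)\leqslant1/i$, with generators that are within $2^{-i}$ of the identity in the $C^i$ norm. Put $O_i=\{\theta_z(\frac12):z\in Z\}$ for this last stage. It is a copy of $Z$, and its points have trivial isotropy.

Now let $\Gamma$ act in this way on every $T_i$, $i\geqslant1$, and trivially elsewhere. For each generator, all derivatives of its difference from the identity tend to $0$ at $0$. So the generators are $C^\infty$ diffeomorphisms, and (1) holds. Property (2) follows from Lemmas \ref{lem:fd} and \ref{lem:intertwine}, with $Y$ a point. Applying (2) to $b=u_g-1$ gives (3).
\end{proof}

\begin{Thm}\label{thm:one}
Every closed orientable three-manifold carries a $C^\infty$ foliation of codimension one that is not amenable and whose full and reduced $C^*$-algebras coincide.
\end{Thm}

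\begin{proof}
We may assume that the manifold $M$ is connected. By Alexander's theorem \cite{Ale} it has an open book decomposition, and after stabilising we may assume that the pages have genus at least two. The open book gives a $C^\infty$ foliation \cite{Law} with a Reeb component around each component of the binding. The complement of the Reeb components fibres over the circle, and the fibres are leaves. All leaves of this foliation are proper. Only the boundary tori of the Reeb components have holonomy, and their holonomy groups are abelian.

Let $W=\Lambda\times(-1,2)$ be a saturated product neighbourhood of a fibre $\Lambda$. Choose disjoint simple closed curves $\gamma_s\subset\Lambda$, $s\in S$, whose union has connected complement. Cut along $\gamma_s\times(-1,2)$ and reglue using the action of $s$ from Proposition \ref{prop:line}. The gluing maps are isotopic to the identity with compact support. So we obtain a new $C^\infty$ foliation of $M$, which differs from the old one only in a compact subset of $W$. The leaves outside $W$ and their holonomy groups are unchanged. On $W$, the new foliation is the suspension of the action along a surjection $\pi_1(\Lambda)\to\Gamma$.

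Choose a complete transversal $X$ that has $\{\mathrm{pt}\}\times(-1,2)$ as a component, and let $G$ be the corresponding groupoid. The restriction of $G$ to $(-1,2)$ is the groupoid of germs of the action. By Proposition \ref{prop:line}, all orbits of $G$ are discrete, and all isotropy groups are abelian except along the orbit of $0$. There we have $G_0^0=\Gamma$, so the foliation is not amenable. By Lemma \ref{lem:mackey} with $U=X$, it remains to check \eqref{eq:star} at $x=0$.

Let $f\in\cC(G)$ and put $b=f|_{G_0^0}\in\C[\Gamma]$. The points of $O_i$ have trivial isotropy, so $\ell^2(O_i)$ is a subspace of a sum of regular representations. Let $f_i$ be the compression of $f$ to this subspace. Then $\|f_i\|\leqslant\|f\|_r$. We claim that $\|f_i-b\|\to0$, where $b$ acts on $\ell^2(O_i)$.

By linearity we may assume that $f\in C_c(B)$ for an open bisection $B$. If $B$ misses $G_0^0$, then by compactness no arrow in the support of $f$ has both ends close to $0$. So $b=0$, and $f_i=0$ for large $i$. If $B$ contains the germ of $g$ at $0$, then the arrows of $B$ with source near $0$ are germs of $g$, and the claim follows from the continuity of $f$ on $B$. Proposition \ref{prop:line}(2) now gives $\|b\|_{C^*(\Gamma)}\leqslant\|f\|_r$.
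\end{proof}

If we also act on the other side of the fixed point, the full and reduced algebras no longer have the same $K$-theory. The idea of detecting the failure of the Baum--Connes conjecture in this way is due to Higson, Lafforgue and Skandalis \cite{HLS}, who gave the first counterexamples among non-Hausdorff foliations. The point of the next theorem is that it works in dimension three.

\begin{Thm}\label{thm:bc}
There is a $C^\infty$ foliation of codimension one on $\Sigma_3\times S^1$ whose Baum--Connes assembly map is not surjective.
\end{Thm}

\begin{proof}
Let $\Gamma$ act on $S^1=\R\cup\{\infty\}$ as in Proposition \ref{prop:line}. Let $t$ be a diffeomorphism supported in $[-1,0]$ with $t(x)>x$ on $(-1,0)$. Together they define an action of $\Z\times\Gamma$, which we suspend along a surjection $\pi_1(\Sigma_3)\to\Z\times\Gamma$. Let $G$ be the groupoid of germs. The assembly map factors through $K_*(C^*(G))$, see \cite{HLS}. So it suffices to find a class in $K_1(C^*_r(G))$ that does not come from $K_1(C^*(G))$.

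The point $0$ is fixed and $G_0^0=\Z\times\Gamma$. Restriction therefore gives a homomorphism $e\colon C^*(G)\to C^*(\Z\times\Gamma)$. Let $\chi\colon C^*(G)\to C^*(\Z)$ be its composition with the map induced by the projection onto $\Z$. For $x\in(-1,0)$ we identify $G_x$ with $\Z$. The representations $\lambda_{t^j(x)}$ then converge pointwise strongly to $\chi$ as $j\to\infty$. Hence $\chi$ factors through $C^*_r(G)$.

Put $\mu=\frac14\sum_{s\in S}(u_s+u_s^*)$. By Kesten's theorem \cite{Kes}, $\|\lambda_0(\mu)\|=\sqrt3/2$. Choose a continuous function $\psi$ on $[-1,1]$ that vanishes on $[-\sqrt3/2,\sqrt3/2]$ and has $\psi(1)=1$. Put
\[
w=1+(u_t-1)\psi(\mu)\in C^*_r(G).
\]
For $x\in[-1,0)$ we have $\lambda_x(\mu)=1$, so $\lambda_x(w)=\lambda_x(u_t)$. For $x\notin[-1,0]$ we have $\lambda_x(u_t)=1$, so $\lambda_x(w)=1$. Finally $\lambda_0(w)=1$. Thus $w$ is unitary, and $\chi(w)$ is the generator of $\Z$. In particular $\chi_*[w]\neq0$ in $K_1(C^*(\Z))$.

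Suppose that $[w]$ is the image of a class $y\in K_1(C^*(G))$. Then $e_*(y)$ maps to $[\lambda_0(w)]=0$ in $K_1(C^*_r(\Z\times\Gamma))$. The group $\Z\times\Gamma$ is $K$-amenable \cite{Cun}, so its full and reduced algebras have the same $K$-theory, and $e_*(y)=0$. This forces $\chi_*[w]=0$, a contradiction.
\end{proof}

Dimension three is the lowest possible in Theorem \ref{thm:one}. A foliation with one-dimensional leaves is, up to a double cover, the orbit foliation of a flow, and is therefore amenable.

\end{document}
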